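\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Failure of flocking below the classical exponent]{Failure of flocking for the Cucker-Smale model on general digraphs below the classical critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cucker-Smale model with communication function $(1+r^2)^{-\beta/2}$ is known to flock for all $\beta<1$ and all initial data when the interaction graph is reversible, scrambling or hierarchical. In dimension one, this holds on every graph with a unique closed class. We prove that it is false for general graphs in every dimension $d\geq2$. For each $\beta<1$ close enough to $1$, we construct a fixed, unweighted, strongly connected digraph and a solution whose diameter grows at least like $t^{3/4}$. The same holds under rooted leadership. The proof combines a hyperbolic periodic orbit of the model without inertia, the probabilistic interpretation of the velocities and a topological shooting argument.
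\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic fact about the alignment model of Cucker and Smale \cite{CS} is that slowly decaying communication keeps a group together, whatever its initial state. This article asks whether this remains true when each individual only listens to some of the others, without reciprocity.

\medskip
\textbf{Model and Notations:} We consider $N$ agents in $\R^d$ which satisfy
\begin{equation}\label{eq:CS}
\dot x_i=v_i,\qquad \dot v_i=\alpha\sum_{j=1}^NA_{ij}\,\psi(|x_j-x_i|)(v_j-v_i),\qquad \psi(r)=(1+r^2)^{-\beta/2},
\end{equation}
where $\alpha>0$ and the weights $A_{ij}\geq0$ are constant. The interaction graph has an edge from $i$ to $j$ when $A_{ij}>0$. Let $X(t)$ and $V(t)$ be the diameters of the positions and of the velocities. A solution \emph{flocks} if $X$ is bounded and $V\to0$. Flocking is \emph{unconditional} if all solutions flock. This requires the graph to have a unique closed class.

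\medskip
On the complete graph, flocking is unconditional exactly for $\beta\leq1$ \cite{CS,HL}. (Many authors write $(1+r^2)^{-\beta}$, so that their critical value is $1/2$.) The whole range $\beta<1$ has been recovered under hierarchical leadership \cite{Shen,CD}, for reversible and scrambling matrices \cite{Cotil}, and under group-hierarchical leadership \cite{ZXZ}. For $d=1$, Ha, Li and Zhang \cite{HLZ} obtain it on every digraph with a unique closed class.

For general digraphs and $d\geq2$, the known ranges depend on the graph. Li and Xue \cite{LX} treat rooted leadership in discrete time, where the closed class is a single agent; the survey \cite{CHL} lists the critical exponent of that case as open. Dong and Qiu \cite{DQ} reach $\beta<1/h$, where $h$ is the least depth of a spanning tree. Cotil \cite{Cotil}, whose work is our starting point, improves this to $\beta<1/D$, where $D$ is the coalescence diameter. Examples without flocking are known when the weights themselves decay in time \cite{CCP}. These works leave open whether $\beta<1$ is always sufficient for \eqref{eq:CS}. We show that it is not.

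\begin{thm}\label{thm:intro}
Let $d\geq2$. For every $\beta<1$ close enough to $1$, there is a strongly connected digraph on which \eqref{eq:CS} has a solution that does not flock.
\end{thm}

Let us describe the mechanism. Suppose that the group has size $S$ and that an agent, the \emph{core}, only listens to agents at distance of order $S$. If those agents drift by $R$ relative to the core, then its velocity changes by about $RS^{-\beta}$. Normally $R$ is of order $S$, and the core has to align. We construct an oscillating subnetwork, a \emph{motor}, which is driven by the expansion of the group and reduces the drift to $R\asymp S^{1/(1+\beta)}$. Since $1/(1+\beta)<\beta$, the core then keeps its velocity. The motor produces a net force from closed loops in the plane, in the way a microswimmer does \cite{SW}. The distance between the core and the agents it listens to must be enlarged from time to time. We therefore use two cores, each of which keeps its velocity while the other is being rebuilt.

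\medskip
\textbf{Outline:} Section \ref{sec:prel} collects notations and tools, and Section \ref{sec:main} states the results. In Section \ref{sec:proof}, we construct the motor (Sections \ref{sec:orbit} and \ref{sec:motor}), define the graph (Section \ref{sec:graph}), follow one rebuilding (Section \ref{sec:stage}) and select the initial data (Section \ref{sec:shoot}).

\section{Preliminaries}\label{sec:prel}

\subsection{Model and Notations}
We identify $\R^2$ with $\mathbb C$ and often denote an agent and its position by the same letter. We say that $i$ \emph{listens to} $j$ with weight $A_{ij}$. Multiplying $\alpha A$ by a constant amounts to a linear change of time, so we take $\alpha=1$. We set
\[
\sigma=1-\beta,\qquad \Psi(z)=\int_0^z\psi(s)\,ds,\qquad \Psi_0(z)=\operatorname{sgn}(z)|z|^\sigma/\sigma\qquad(z\in\R),
\]
so that $\Psi\sim\Psi_0$ at infinity. For agents on the real axis, $\psi(x_j-x_i)(v_j-v_i)$ is the derivative of $\Psi(x_j-x_i)$. This is the basis of the one-dimensional theory \cite{HLZ}, and we use it constantly.

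\begin{lem}\label{lem:clone}
Let $A$ have rational entries. There is a matrix $\tilde A$ with entries in $\{0,1\}$ such that every solution for $A$ gives, after a linear change of time, a solution for $\tilde A$ with the same set of positions. If $A$ is strongly connected, or under rooted leadership, then so is $\tilde A$.
\end{lem}
\begin{proof}
We may assume that the nonzero $A_{ij}$ are integers in $[2,M]$. Replace $i$ by coinciding clones $(i,s)$, $s\in\mathbb Z/M\mathbb Z$, and let $(i,s)$ listen to $(j,s+1),\dots,(j,s+A_{ij})$. If there is a leader, let all its other clones listen to the first one.
\end{proof}

\subsection{The probabilistic interpretation}
Suppose that $\dot u_i=\sum_jQ_t(i,j)(u_j-u_i)+s_i(t)$, with non-negative rates. Let $(J_\tau)$ be the jump process with rates $Q_{t-\tau}$ started at $i$. For every stopping time $T\leq t$, Dynkin's formula gives
\begin{equation}\label{eq:prob}
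u_i(t)=\mathbb E\Big(u_{J_T}(t-T)+\int_0^Ts_{J_\tau}(t-\tau)\,d\tau\Big).
\end{equation}
This is the representation used in \cite{Cotil}, with a source term and a stopping time.

\subsection{Three classical results}
\begin{enumerate}[(T1)]
\item For a bracket-generating family of vector fields, there are arbitrarily small controls at which the end-point map is a submersion \cite[Chapter 1]{Rif}. They can be taken smooth and compactly supported in time. Following such a path by its reverse gives a closed loop with the same property.
\item A compact set $\mathcal C\subset\R^3$ of finite length is polar. Hence a non-negative harmonic function on $\R^3\setminus\mathcal C$ which vanishes at infinity is the Newtonian potential of a positive measure on $\mathcal C$ \cite[Chapters 4 and 5]{AG}.
\item An irreducible complex linear Lie algebra which contains an operator of rank one is $\mathfrak{gl}$, $\mathfrak{sl}$, $\mathfrak{sp}$ or $\mathfrak{csp}$ \cite{GQS}.
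\end{enumerate}

\section{Main results}\label{sec:main}

\begin{thm}\label{thm:main}
There is $\beta_0<1$ with the following property. For every $\beta\in(\beta_0,1)$, there exist $N$ and a strongly connected matrix $A\in\{0,1\}^{N\times N}$ such that, for all $\alpha>0$ and $d\geq2$, Model \eqref{eq:CS} has a solution satisfying
\[
X(t)\geq C^{-1}t^{3/4}\qquad\text{for all }t\geq0,
\]
for some constant $C$. The same is true with a matrix under rooted leadership.
\end{thm}

Together with \cite{HLZ}, this gives the following dichotomy.

\begin{cor}
The assertion that flocking is unconditional for all $\beta<1$ on all digraphs with a unique closed class is true if and only if $d=1$.
\end{cor}

\begin{rem}
The numbers $\beta_0$ and $N$ are not explicit, and the initial data are special. We do not decide whether some smaller positive exponent works for all graphs, or whether almost every solution flocks for $\beta<1$.
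\end{rem}

\section{Proof of main results}\label{sec:proof}

It suffices to work in the plane and, by Lemma \ref{lem:clone}, with rational weights.

\subsection{A periodic orbit of a system without inertia}\label{sec:orbit}

We consider finite sets $\mathcal A$ of \emph{engines} and $\mathcal B$ of \emph{clusters}. A cluster is a finite set of nodes, one of which is its \emph{head}. Each node $i$ has an input $m(i)\in\mathcal A\cup\{0\}$. The unknowns are complex positions $X_a$, $X_b$ and offsets $\xi_i$, with $X_0=0$ and with $\xi_i=0$ at heads. We write $X_{ab}=X_b-X_a$ and $\xi_{ij}=\xi_j-\xi_i$, and a prime denotes the derivative in a variable $\theta$. The equations are
\begin{align}
\sum_{b\in\mathcal B}\alpha_{ab}|X_{ab}|^{-\beta}X_{ab}'+F_a&=0&&(a\in\mathcal A),\label{eq:eng}\\
\sum_{j\in b\setminus\{i\}}G_{ij}(\xi_{ij})\,\xi_{ij}'+\alpha_i\big(\lambda X_{m(i)}'-X_b'\big)&=0&&(i\in b\in\mathcal B).\label{eq:clu}
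\end{align}
Here $F_a=\varepsilon_0(-1\pm\ii)$, $0<\lambda<1$, and $\varepsilon_0,\alpha_{ab},\alpha_i,G_{ij}$ are positive. Each engine and each cluster has a distinct mirror image $\bar a$, $\bar b$. All data and solutions are required to be symmetric under complex conjugation.

Averaging \eqref{eq:clu} against the invariant law of the rates $G_{ij}$ shows that $X_b'$ is a convex combination of $0$ and the $\lambda X_a'$. By the maximum principle, the square linear system \eqref{eq:eng}--\eqref{eq:clu} therefore determines all derivatives. It defines an equation $q'=\mathcal F(q)$ for the configuration $q$ modulo real translations.

There will be three special clusters $b_0,b_+,b_-$. Given a periodic orbit and $\phi\in\R$, consider the real equation
\begin{equation}\label{eq:pawl}
\sum_{b\in\{b_0,b_\pm\}}|Z-X_b|^{-\beta}\,(Z'-\re X_b')=\phi.
\end{equation}
Let $P^\pm_\phi$ be the period map of $Z-\re X_{b_0}$.

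\begin{prop}\label{prop:orbit}
For every $\beta$ close enough to $1$, there are data with kernels of the form
\begin{equation}\label{eq:G}
G_{ij}(\xi)=\sum_lA_{ijl}\,\ell\,\psi(\ell|\xi+D_{ijl}|)\qquad(\text{finite sums},\ A_{ijl}>0,\ \ell>0),
\end{equation}
and a periodic orbit, along which no $X_{ab}$ vanishes, such that:
\begin{enumerate}[\rm(M1)]
\item the orbit is hyperbolic;
\item $\re X_{b_0}'<0$;
\item $X_{b_0}$ and $X_{b_\pm}$ are never real, and $P_0^-(Z)<Z<P_0^+(Z)$ for all $Z\in\R$.
\end{enumerate}
These properties persist under small symmetric changes of the data.
\end{prop}

We first take $\beta=1$ and arbitrary kernels. The next lemma will bring us back to \eqref{eq:G}. We call a density on $\R^2$ \emph{admissible} if it is smooth, non-negative and $O(|x|^{-3})$ together with all its derivatives.

\begin{lem}\label{lem:riesz}
Let $\mathcal C\subset\R^2$ be a compact curve of finite length, and let $G$ be smooth and positive. There is an admissible $\varrho$ such that $\varrho*|x|^{-1}$ and $G$ agree to first order on $\mathcal C$.
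\end{lem}
\begin{proof}
The smooth functions for which the conclusion holds form a convex cone $\mathcal K\subset C^\infty(\R^2)$. Let $\varrho_0=(1+|x|^2)^{-3/2}$ and $G_0=\varrho_0*|x|^{-1}$, and let $\chi$ be a cut-off function equal to $1$ near $\mathcal C$. If $G_1-G_0$ is small in $C^2(\operatorname{supp}\chi)$, then $\varrho_0+(2\pi)^{-1}(-\Delta)^{1/2}(\chi(G_1-G_0))$ is admissible, so $G_1\in\mathcal K$. Thus $\mathcal K$ has non-empty interior.

Suppose that $G\notin\mathcal K$. By the Hahn-Banach theorem, there is a distribution $T\neq0$ with $T\geq0$ on $\mathcal K$ and $T(G)\leq0$. It is supported on $\mathcal C$. For $s\neq0$, the function $(|x-\cdot|^2+s^2)^{-1/2}$ is the convolution of $|\cdot|^{-1}$ with a Poisson kernel, so it lies in $\mathcal K$. Hence the Newtonian potential of $T$ is non-negative on $\R^3\setminus\mathcal C$. By (T2), it is the potential of a positive measure on $\mathcal C$. Taking Fourier transforms on the plane $s=1$ shows that $T$ is this measure. Then $T(G)>0$, a contradiction.
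\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:orbit}]
Until Step 6, we take $\beta=1$ and $\alpha_i=1$. In Steps 1 to 3, we regard the $X_b'$ as controls in \eqref{eq:eng}.

\step{Step 1: a loop which resists a constant force.}
A \emph{group} consists of one engine $a$ and three clusters, with weights $1$. Its relative positions $z_j=X_{ab_j}$ satisfy $\sum_jz_j'/|z_j|=-F_a$. For $F_a=0$, the admissible directions are $z_j'=|z_j|w_j$ with $\sum_j w_j=0$. On two such directions $w,\tilde w$, the differential of the form $\sum_jdz_j/|z_j|$ equals
\[
-\ii\sum_j\frac{z_j}{|z_j|}\det(w_j,\tilde w_j).
\]
When the $z_j$ are the cube roots of unity, these values include $\ii z_2$ and $\ii z_3$. The system is thus bracket-generating there. By (T1) and the implicit function theorem, for $F_a=\varepsilon_0(-1+\ii)$ with $\varepsilon_0$ small, there is a $1$-periodic motion with controllable linearisation. Its clusters are at rest outside a short time window.

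\step{Step 2: the convex hull condition.}
Let $\Delta$ be the triangle with vertices $0$ and $-1\pm\ii/2$. Choose a smooth $1$-periodic function $u$ with real mean $\langle u\rangle$, equal to $-1+\ii/2$ on $[0,0.34]$ and interior to $\Delta$ elsewhere. Take three groups $g=1,2,3$. Give group $g$ the additional velocity $Mu(\theta-g/3)$, and let it perform its loop while this velocity is interior to $M\Delta$. Give $b_0,b_\pm$ the velocity $M\langle u\rangle$. In addition, let $b_+$ and $b_-$ run once per period around a rectangle with sides parallel to the axes, counterclockwise and clockwise respectively. Place all of these in the upper half-plane, with the groups far from each other and from $b_0,b_\pm$. Add the mirror images.

For $M$ large, all $X_b'$ lie in $M\Delta\setminus\{0\}$. At every time, some engine has velocity $M(-1+\ii/2)+s(-1+\ii)$ with $s>0$. Using also its mirror image, we get
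\begin{equation}\label{eq:hull}
X_b'\in\operatorname{int}\operatorname{conv}\big(\{0\}\cup\{\lambda X_a':a\in\mathcal A\}\big)\qquad\text{for all }b\text{ and }\theta,
\end{equation}
first for $\lambda=1$ and then for some $\lambda<1$, which we fix. Property (M2) is clear.

We check (M3) in the frame of $b_0$. For $\phi=0$, Equation \eqref{eq:pawl} reads $dZ=\mu\,d\re X_{b_\pm}$, where $\mu$ decreases strictly with the height of $b_\pm$. Comparing the two horizontal sides of the rectangle gives (M3).

This property is also stable. For general closed curves, let $w=\re(X_{b_\pm}-X_{b_0})$ and measure $Z$ from the midpoint of the two real parts. For large $|Z|$,
\[
dZ=\frac\beta8\Big(\frac{2w}Z+\frac{(\im X_{b_0})^2-(\im X_{b_\pm})^2}{Z^2}+O(|Z|^{-3})\Big)dw.
\]
The first term contributes $O(|Z|^{-3})$ over a period. So $(1+Z^2)(P_0^\pm(Z)-Z)$ tends to $\frac\beta8\oint((\im X_{b_0})^2-(\im X_{b_\pm})^2)\,dw$ at infinity, and this limit is nonzero for our rectangles. Hence (M3) persists under small changes of $\beta$ and $W^{1,1}$-small changes of the curves.

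\step{Step 3: two non-degeneracy properties.}
The motion has the following property.
\begin{enumerate}
\item[(C)] The linearisation of \eqref{eq:eng}, with state $(X_a,X_b)$, is controllable on $[0,1]$.
\end{enumerate}
It persists under small changes of the weights and $L^1$-small changes of the controls. It also allows us to restore periodicity after such changes by a uniformly small correction of the controls. We use this to obtain a second property. Put $w_{ab}=\alpha_{ab}/|X_{ab}|$. For a constant symmetric vector $(c_a,c_b)$, put $\tau_{ab}=\re((c_b-c_a)/X_{ab})$.
\begin{enumerate}
\item[(O)] If $\sum_bw_{ab}\tau_{ab}X_{ab}'=s(\theta)F_a$ for all $a$ and $\theta$, with $s$ real, then $c$ is a real translation.
\end{enumerate}

For each engine $a$, fix a cluster $b(a)$ of its group. Make a generic $C^1$-small change of the translations of the groups, which does not affect $X_{ab(a)}$. Then, for $b$ outside the group of $a$ and its mirror image, the real and imaginary parts of $1/X_{ab}$ are linearly independent modulo those of $1/X_{ab(a)}$. Finitely many times $\theta_k$ witness this. If $\tau_{ab}(\theta_k)$ is independent of $b$ for all $a$ and $k$, it follows that $c_a=c_b$ for all these pairs, and $c$ is a real translation. Next, give a small weight $\alpha_0>0$ to all pairs $(a,b)$ which had none.

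At a fixed configuration, let $\bar\tau_a$ be the mean of the $\tau_{ab}$ with weights $w_{ab}$. By \eqref{eq:eng},
\[
\sum_bw_{ab}\tau_{ab}X_{ab}'=\sum_bw_{ab}(\tau_{ab}-\bar\tau_a)X_b'-\bar\tau_aF_a.
\]
Suppose that this lies in $\R F_a$ for an affine basis of symmetric controls, hence for all of them. Take $X_b'=1$ and then $X_b'=\ii$, with conjugate values at $\bar b$ and zero elsewhere. Since $F_a$ is neither real nor imaginary, we get $\tau_{ab}=\bar\tau_a$. We now let the controls run through an affine basis, close to their present value, in a very short interval around each $\theta_k$. Full rank being an open condition, (O) holds when these intervals are short enough. All the changes preserve \eqref{eq:hull}, (M2) and (M3).

\step{Step 4: the clusters.}
Fix $b$ and let $f_m=\lambda X_m'-X_b'$ for $m\in\mathcal A\cup\{0\}$. By \eqref{eq:hull}, the convex hull of the $f_m$ always contains a fixed disc around $0$. Take finitely many smooth $1$-periodic functions $\chi_s$ with values in $[0,1]$ and short supports, at least three of which equal $1$ at each time. The nodes of $b$ are the pairs $i=(m,s)$, with $m(i)=m$. We set
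\[
\xi_i'=\chi_sf_m-\int_0^1\chi_sf_m\,d\theta,
\]
and subtract the motion of the head at the end. The integral is small. So even after deleting $i$ and one more node $j_0$, the convex hull of the $\xi_j'$ contains a fixed disc around $0$. The point $\xi_i'-(\chi_s+\varsigma)f_m$ is inside this disc for small $\varsigma>0$. Hence $-f_m$ is interior to the cone generated by the $\xi_{ij}'$, $j\neq i,j_0$.

This persists under $C^1$-small changes of the $\xi_i$. Let $n$ be twice the square of the dimension of the configuration space, and make a generic $n$-periodic change. Then each $\xi_{ij}$ is an immersed closed curve with finitely many double points. No two pairs $\{i,j\}$ of the cluster are at double points simultaneously. At a dense set of times, no three of the $\xi_i'$ are collinear.

By a partition of unity, there are smooth positive $n$-periodic functions $g_{ij}$ with $\sum_jg_{ij}\xi_{ij}'=-f_{m(i)}$, such that $g_{ij}$ equals one small constant near the double points of $\xi_{ij}$. Therefore $g_{ij}=G_{ij}(\xi_{ij})$ for smooth positive kernels $G_{ij}$. We have obtained an $n$-periodic orbit.

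\step{Step 5: hyperbolicity.}
We denote variations by hats. Let $E$ be the space of solutions of the linearised system, modulo the real translation and the time shift. Away from double points, we may change the normal derivative of $G_{ij}$ along $\xi_{ij}$ without changing the orbit. This adds to the linearised equation of node $i$ the force
\[
s(\theta)\,\varphi_{ij}(\hat q)\,\xi_{ij}',\qquad \varphi_{ij}(\hat q)=\det(\xi_{ij}',\hat\xi_{ij}),
\]
where $s$ is arbitrary. Mirror forces are always understood. The \emph{response} to a force is the vector of velocities which it produces through the linear system \eqref{eq:eng}--\eqref{eq:clu}. Let $u_{ij}$ be the response to the force $\xi_{ij}'$ on $i$. Identifying solutions with their values at time $\theta$, we get rank-one operators $Z_{ij}(\theta)=u_{ij}\otimes\varphi_{ij}$ on $E$.

\emph{We claim that these operators act irreducibly as $\theta$ ranges over any interval $[k,k+1]$.} Let $W$ be an invariant subspace, and let $W(\theta)$ be the corresponding space of values, including the two trivial solutions. Say that a cluster \emph{sees} $W$ at time $\theta$ if one of its forms $\varphi_{ij}$ is nonzero on $W(\theta)$. In that case $u_{ij},u_{ji}\in W(\theta)$.

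Let $\pi$ be the invariant law of the rates of this cluster. The response to the forces $\xi_{ij}'/\pi_i$ on $i$ and $-\xi_{ij}'/\pi_j$ on $j$ has $\hat X=0$ and $\hat\xi_l=h_l\xi_{ij}'$, where $h$ is non-constant and harmonic off $\{i,j\}$. So $h_l$ lies strictly between $h_i$ and $h_j$. If no three velocities are collinear, every $\varphi_{il}$ is therefore nonzero on $W(\theta)$. Repeating the argument, so are all forms of the cluster. Then $W(\theta)$ contains the responses to all forces on the cluster. This last condition is closed in $\theta$ and implies seeing, which is open. Thus each cluster sees $W$ either always or never on the interval.

Suppose that $b$ never sees $W$. Its velocities $\xi_i'$ are distinct and not all collinear, so every element of $W(\theta)$ has $\hat\xi=\tau\xi'$ on $b$ for some real $\tau$. For a curve in $W(\theta)$, the linearised equations of $b$ then become
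\begin{equation}\label{eq:blind}
\hat X_b'=(\tau X_b')',\qquad \hat X_a'=(\tau X_a')'\quad(a\in\mathcal A).
\end{equation}
There are three cases.

\emph{Some cluster $b^*$ sees $W$ and some cluster $b$ does not.} Apply a constant force $w\in\mathbb C$ to a node of $b^*$, starting from $\hat q(\theta_0)=0$. By Duhamel's formula, the solution stays in $W(\theta)$. By \eqref{eq:blind}, $(\hat X_a'(\theta_0))_a$ lies on a fixed real line, so it vanishes for some $w\neq0$. Then $\hat X'_{b^*}(\theta_0)$ is a nonzero multiple of $w$, and the other clusters, apart from its mirror image, have zero velocity. Equation \eqref{eq:eng} gives $w_{ab^*}w+w_{a\bar b^*}\bar w=0$ for all $a$. This is impossible for an engine of another group, whose distances to $b^*$ and $\bar b^*$ differ.

\emph{No cluster sees $W$.} The direction of $X_a'$ is not constant, so \eqref{eq:blind} shows that $\tau$ is the same for all clusters. Thus $\hat X=\tau X'+c$ with $c$ constant. The linearisation of \eqref{eq:eng} reads $\sum_bw_{ab}\tau_{ab}X_{ab}'=-\tau'F_a$. By (O), $c$ is a real translation and $\tau$ is constant. Hence $W=0$.

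\emph{All clusters see $W$.} Every curve which starts at $0$ and satisfies the linearisation of \eqref{eq:eng} stays in $W(\theta)$. By (C), $W=E$. The claim is proved.

The Lie algebra generated on $[k,k+1]$ contains real operators of rank one, so it commutes with no complex structure, and its complexification is irreducible. Three operators $Z_{ij}(\theta)$ with the same $i$ have linearly dependent vectors and independent forms. This cannot happen in $\mathfrak{csp}$, whose rank-one elements are multiples of $u\otimes\omega(u,\cdot)$. By (T3), the algebra is $\mathfrak{sl}(E)$ or $\mathfrak{gl}(E)$. One of these, say $\mathfrak g$, occurs on at least $n/2$ of the unit intervals.

In these successive intervals, choose generators $Z_1,Z_2,\dots$ so that the map $(s_1,\dots,s_k)\mapsto e^{s_kZ_k}\cdots e^{s_1Z_1}$ has rank $k$ somewhere. This is possible for $k\leq\dim\mathfrak g$, by the usual accessibility argument of Krener: otherwise all the generators, and hence their brackets, would be tangent to a submanifold of dimension $k-1$. These products thus fill an open subset of $SL(E)$ or $GL(E)$. Hyperbolic matrices are dense among matrices of given determinant in dimension at least three. So the monodromy matrix times one of these products is hyperbolic. We may choose the times away from double points. Taking for $s(\theta)$ approximate Dirac masses gives (M1).

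\step{Step 6: the kernels.}
By Lemma \ref{lem:riesz}, we may replace each $G_{ij}$ by some $\varrho_{ij}*|x|^{-1}$ without changing the orbit or its linearisation. Replace $|x|^{-1}$ by $(\ell^{-2}+|x|^2)^{-1/2}$ with $\ell$ large, truncate $\varrho_{ij}$ and take Riemann sums. This approximates the kernels in $C^1_{\rm loc}$ by kernels of the form \eqref{eq:G}. The hyperbolic orbit persists, with (M2) and (M3), under this change and under small changes of $\beta$ and of the data.
\end{proof}

\subsection{Motors and pawls}\label{sec:motor}

We now fix $\beta<1$ close to $1$, with $\sigma\leq1/100$. Time will be divided into \emph{stages}, each with a length scale $S$ and a velocity scale $U$. Our standing assumptions are the following.
\begin{itemize}
\item From one stage to the next, $S$ at least doubles, and $S$ and $U$ change by bounded factors.
\item We have $S^{-1/3}\leq U\leq S^{-1/5}$, all speeds are $O(U)$, and the stage lasts $\asymp S/U$.
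\end{itemize}
We set
\[
\Phi=US^{-\beta},\qquad H=S^{3/5}.
\]
Constants do not depend on the first scale $S_0$. The symbol $o(\cdot)$ refers to $S_0\to\infty$, uniformly in the stage. A stage is much longer than $S^\beta$, so the changes of stage do not affect the relaxation estimates below.

A function is \emph{negligible} if it is a finite sum of terms $B\dot{\mathcal E}$, where $\mathcal E=O(S^{-1/5})$ and $B$ is bounded with variation $O(S^{2\sigma})$ per stage. By integration by parts, its integral over any part of a stage is $O(S^{-1/6})$. Hence its integral over any time interval is $o(1)$. All accelerations are negligible, and so is any function of size $O(\Phi S^{-1/4})$.

A \emph{base} is an agent $x$ on the real axis such that
\[
x\asymp S,\qquad \dot x\geq0,\qquad|\ddot x|\lesssim S^\sigma\Phi,
\]
and such that two other agents are located at $\pm\ii x$. A \emph{motor} on $x$ consists of the following agents.
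\begin{itemize}
\item Each engine $a$ listens to the head of each cluster $b$ with weight $\alpha_{ab}$. It also listens to $\pm\ii x$, with the sign of $\im F_a$, with weight $2^{\beta/2}\varepsilon_0\Gamma$. Here $\Gamma>0$ is a free parameter.
\item Each engine has a \emph{relay}, which listens to it with weight $(\lambda/(1-\lambda))^\sigma$ and to $x$ with weight $1$.
\item Each node $i$ listens to the relay of $m(i)$ with weight $\alpha_i(1-\lambda)^\beta$, or to $x$ with weight $\alpha_i$ if $m(i)=0$.
\item For each term of \eqref{eq:G}, a \emph{copy} listens only to $j$, with weight $1$. Node $i$ listens to this copy with weight $A_{ijl}$.
\end{itemize}
By Proposition \ref{prop:orbit}, we may take all weights rational, for a dense set of values of $\Gamma$. With $x_b$ the position of the head of $b$, we define
\[
R=x-\re x_{b_0},\qquad r=R^\beta,\qquad \dot\theta=\Gamma r^{-\sigma}x^{-\beta}\dot x.
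\]
The configuration $q$ is given by $X_a=(x_a-x+R)/r$, $X_b=(x_b-x+R)/r$ and $\xi_i=(x_i-x_b)/\ell$. Near the periodic orbit we use Floquet coordinates, on a double cover if necessary: a phase, a stable part $\zeta^s$ and an unstable part $\zeta^u$, with adapted Euclidean norms.

Initially, all agents of the motor have velocity $\dot x$. We take $R=S_0^{1/(1+\beta)}$, the relays at $x+\lambda(x_a-x)$ and the copies at $x_j+\ell D_{ijl}$. The phase and $\zeta^s$ are zero. The value of $\zeta^u$ is a free parameter with $|\zeta^u|\leq\rho$.

\begin{lem}\label{lem:motor}
There is $\iota\in(0,1/4)$ such that, for $\rho$ small and then $S_0$ large, the following holds as long as $|\zeta^u|\leq(1+\iota)\rho$.
\begin{enumerate}[\rm(i)]
\item $R\asymp S^{1/(1+\beta)}$ and $|\zeta^s|\leq\rho$.
\item The agents of the motor satisfy $|v-\dot x|\lesssim S^\sigma\Phi R^\beta$ and $|\im v|\lesssim\Phi r^\beta$. The factor $S^\sigma$ can be omitted if $|\ddot x|\lesssim\Phi$.
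\item $\dot q=(\mathcal F(q)+o(1))\dot\theta$, up to a negligible term.
\item Once $|\zeta^u|\geq(1-\iota)\rho$, the vector $\zeta^u$ moves by less than $\rho/2$.
\end{enumerate}
\end{lem}
\begin{proof}
We argue by continuity. Assume (i) with weaker constants. Assume also that the offsets of the copies, and the ratios $e=(x_{\rm relay}-x)/(x_a-x)$, are close to their initial values.

Apply \eqref{eq:prob} to $v-\dot x$, stopped at the base. The sources are $-\ddot x$ and the forces $O(\Phi)$ exerted by $\pm\ii x$ on the engines. The process leaves a cluster with its copies, or a relay, in time $O(R^\beta)$. It leaves an engine in time $O(r^\beta)$. From a relay, it jumps to the base with probability bounded below. So it lives for a time $O(R^\beta)$ and spends a time $O(r^\beta)$ in engines. Since $\ddot x$ is real, (ii) follows.

Inside a cluster with its copies, the rates are of order one and the external forces are $O(S^\sigma\Phi)$. The relative velocities there are thus $O(S^\sigma\Phi)$. Consequently $q$, $e$, $\log R$ and the offsets have variation $O(S^{2\sigma})$ per stage.

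Let $\mathbf u$ collect the quantities $(v-\dot x)/r$ for engines, heads and relays, and the relative velocities inside clusters divided by $\ell$. Divide the equations of the engines by $r^\sigma$. The equations of motion take the form
\[
\mathcal M\mathbf u+(F+o(1))\dot\theta=\text{negligible}.
\]
The matrix $\mathcal M$ has variation $O(S^{2\sigma})$ per stage. It is close to the invertible matrix of \eqref{eq:eng}--\eqref{eq:clu}, completed by the equations which say that a relay has $\lambda$ times the relative velocity of its engine and that a copy has the velocity of its original. Inverting $\mathcal M$ gives (iii), with an additional error proportional to the drift of $e$ and of the offsets.

The derivative of the offset of a copy is $-\dot v/\psi$, which is negligible. So the offsets drift by $o(1)$. For a relay, up to negligible terms,
\[
\dot e=\frac r{x_a-x}\,(\mu(e)-e+o(1))\,\mathbf u_a,\qquad\frac{\mu(e)}{1-\mu(e)}=\Big(\frac\lambda{1-\lambda}\Big)^\sigma\frac{|e|^\beta}{|1-e|^\beta}.
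\]
Now $\mathbf u_a-\re\mathbf u_{b_0}=\dot X_a+X_a\dot r/r$, the variable $X_a$ is bounded, and $r/R=o(1)$. Therefore the corrected variable $e+(r/R)(\mu(e)-e)X_a$ has derivative
\[
(\mu(e)-e+o(1))\,\upsilon\,\frac rR\,\dot\theta+\text{negligible},
\]
where $\upsilon$ is close to $-\re X_{b_0}'>0$. The field $\mu(e)-e$ vanishes at $\lambda$, with eigenvalues $-\sigma$ and $-1$. Hence $e=\lambda+o(1)$, which proves (iii).

Similarly, (M2) gives $\frac d{dt}R^{1-\beta^2}\asymp x^{-\beta}\dot x$, up to $r^\sigma$ times a negligible term. So $R^{1-\beta^2}\asymp S^\sigma$. Finally, subtract the primitive of the negligible term from $(\zeta^s,\zeta^u)$. By (M1), $|\zeta^s|$ then decreases when it exceeds $\rho/2$, and $|\zeta^u|$ grows at a rate $\gtrsim\rho\dot\theta$ when it exceeds $\rho/2$. This gives (i). In (iv), the remaining increase of $\theta$ is $O(\iota)+o(1)$, which gives the claim for $\iota$ small.
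\end{proof}

A real agent $p$, with initial velocity $\dot x$, is \emph{attached to $x$ by a forward pawl} of weight $\omega$ if it listens to the heads of $b_0,\bar b_0,b_+,\bar b_+$ with weight $\omega/4$ each. A \emph{backward pawl} uses $b_-$ in place of $b_+$. Let $f$ be the sum of the other terms of $\ddot p$, and put
\[
z=p-x,\qquad Y=\dot p+\omega\Psi(z).
\]
We assume that $|z|\lesssim S$ and $|f|\lesssim\Phi$. We say that $p$ is \emph{in contact} when $|z|\leq4H$. Its \emph{load} is $\phi$ if $f=\phi\,x^{-\beta}\dot x$ up to a negligible term.

\begin{lem}\label{lem:pawl}
A forward pawl has a \emph{strength} $\gamma>0$, which is a fixed multiple of $\omega\Gamma$, such that the following holds in the setting of Lemma \ref{lem:motor}.
\begin{enumerate}[\rm(a)]
\item $|\dot z|\lesssim S^\sigma\Phi(|z|+R)^\beta$. If $|\ddot x|\lesssim\Phi$, then $|\ddot p|\lesssim S^\sigma\Phi$.
\item If $|z|\geq H/2$, then $\dot Y=f+O(S^\sigma\Phi(R/|z|)^\beta)$. The integral of the error over a stage is $o(1)$. It is $o(U)$ if $|z|\gtrsim S$.
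\end{enumerate}
Given $\varsigma>0$, for $\rho$ small and $S_0$ large, we also have:
\begin{enumerate}[\rm(a)]\setcounter{enumi}{2}
\item Suppose that $z\geq H$ at some time, and that afterwards $\phi\geq-(1-\varsigma)\gamma$ during contact. Then $z>-H$ afterwards. We say that $p$ is \emph{held}.
\item Suppose that $\dot x\gtrsim U$ and $\phi\geq\varsigma$ during contact. If $|z|\leq3H$, then $z$ reaches $4H$ within time $o(S/U)$, and it does not return to $3H$ while these assumptions hold. If instead $\phi\leq-(1+\varsigma)\gamma$, the same holds with $-4H$ and $-3H$.
\end{enumerate}
For a backward pawl, the signs of $z$ and $\phi$ are reversed in {\rm(c)} and {\rm(d)}.
\end{lem}
\begin{proof}
Let $W$ be the total rate from $p$ to the four heads. These are at distance $\asymp r$ from the real axis, so $1\lesssim W(|z|+R)^\beta\lesssim(R/r)^\beta\leq S^\sigma$. By Lemma \ref{lem:motor},
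\[
\ddot z=-W\big(\dot z+O(S^\sigma\Phi R^\beta)\big)+O(S^\sigma\Phi).
\]
While the bound in (a) holds, the logarithmic derivative of $|z|+R$ is $o(W)$. The bound therefore follows by comparison. If $|\ddot x|\lesssim\Phi$, it holds without $S^\sigma$, which gives the estimate on $\ddot p$. For (b), use $W=\omega\psi(z)(1+O(R/|z|))$ and $R\lesssim S^{0.503}$. In particular,
\begin{equation}\label{eq:small}
S^{2\sigma}(R/H)^\beta=o(1),\qquad S^{2\sigma}(R/S)^\beta=o(U),\qquad HS^{-\beta}=o(U).
\end{equation}

Let $\gamma_*$ be the supremum of the $s\geq0$ such that $P^+_{-s}$ has a fixed point. Along \eqref{eq:pawl}, the derivative of
\[
\sum_b\int_0^{Z-\re X_b}\big(u^2+(\im X_b)^2\big)^{-\beta/2}du
\]
is $\phi+O(1)$, uniformly in $Z$. So $P^+_{-s}(Z)<Z$ for all $Z$ when $s$ is large. By (M3) and continuity, $0<\gamma_*<\infty$, and $P^+_{-s}(Z)<Z$ for all $Z$ whenever $s>\gamma_*$. We set $\gamma=\omega\Gamma\gamma_*/2$.

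Let $Z=(z+R)/r$, and divide the equation of $p$ by $r^\sigma$. On compact sets of $Z$, we obtain \eqref{eq:pawl} in the frame of $b_0$, with right-hand side $2\phi/(\omega\Gamma)$. The errors are negligible terms and an error $O(\rho)+o(1)$ in the coefficients. A periodic solution of \eqref{eq:pawl} with right-hand side close to $-\gamma_*$ is then a strict lower barrier. This proves (c).

Under either assumption of (d), the period map moves every point strictly in the stated direction. So $Z$ crosses any fixed interval $[-2K,2K]$ in a bounded number of periods, each of which lasts $O(r^\sigma/\Phi)=o(S/U)$. For $|Z|\geq K$, we use
\[
\tilde Y=\dot p+\frac\omega4\sum_b\tilde\Psi(p-\re x_b,\im x_b),\qquad\tilde\Psi(u,h)=\Psi(u)-\int_u^{\operatorname{sgn}(u)\infty}\big(\psi(\sqrt{s^2+h^2})-\psi(s)\big)ds.
\]
We have $|\partial_h\tilde\Psi|\lesssim|h||u|^{-1-\beta}$ and $|\im v_b|\lesssim\Phi r^\beta$. Hence
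\[
\dot{\tilde Y}=f+O(\Phi/K),\qquad\tilde Y=\omega\Psi(rZ)+O(r^\sigma K^{-\beta}).
\]
Fix $K$ large, before $\rho$. Up to a negligible term, $\tilde Y$ then moves in the stated direction at a rate $\gtrsim\Phi$. It gains $\gtrsim r^\sigma$ per period, while $r^\sigma$ changes by $o(r^\sigma)$. Since $\Psi(4H)=o(S^\sigma)$, this proves (d).
\end{proof}

\subsection{The interaction graph}\label{sec:graph}

The graph consists of a leader $o$, at rest at $0$, and of four copies of a \emph{sector}, rotated by the powers of $\ii$. We only consider solutions which are invariant under these rotations and under conjugation.

A sector contains two \emph{units}. A unit has five real agents: a \emph{core} $k$, two \emph{arms} $m_1,m_2$ and two \emph{gates} $p_1,p_2$. It also has three auxiliary agents $g^0,g^+,g^-$. From now on, a prime refers to the other unit. The edges are the following, with $\omega_1=1$, $\epsilon_1=\epsilon$ and $\epsilon_2=1$.
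\begin{itemize}
\item The core listens to each arm, and each arm to the core, with weight $1$.
\item The arm $m_j$ is attached to $p_j$ by a pawl of weight $\omega_j$, which is forward for $j=1$ and backward for $j=2$.
\item Each gate is attached to $k$ by a forward pawl of weight $1$.
\item With weights $1$, the agent $g^0$ listens to $k$ and $k'$, and $g^\pm$ listens to $k'$ and $\pm\ii k'$.
\item The gate $p_j$ listens to each of $o,g^+,g^-$ with weight $\epsilon_j\delta$. Moreover $p_1$ listens to $\pm\ii g^0$ with weights $\epsilon/2$, and $p_2$ listens to $\pm\ii k'$ with weights $1/2$.
\end{itemize}
Each pawl has its own motor. Every agent other than $o$ leads to a core, and every core leads to all agents. So the graph is under rooted leadership. If $o$ also listens to the four copies of a core, the graph is strongly connected, and the symmetric solutions are unchanged.

An agent of the first sector only listens to agents of that sector and to agents on the imaginary axis. So the real parts of the velocities in this sector remain non-negative.

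We start each auxiliary agent at the midpoint of the two agents it listens to, with their mean velocity. Then $\dot g^0-\Psi(k-g^0)-\Psi(k'-g^0)$ is constant, which gives $g^0=(k+k')/2+o(S)$. The agent $g^\pm$ stays on a diagonal, so its two rates are equal. Its velocity relaxes to $(1\pm\ii)\dot k'/2$ at a rate $\asymp S^{-\beta}$. The derivative of $g^\pm-(1\pm\ii)k'/2$ is $-\ddot g^\pm/(2\psi)$, and integration by parts shows that this difference is $o(S)$.

\step{The forces on the gates.}
Put $\eta=k'/k$, $y_j=m_j-k$ and $z_j=p_j-k$. Define
\begin{gather*}
h_0=(1-\eta+\eta^2/2)^{-\beta/2},\qquad h_1=(1+(1+\eta)^2/4)^{-\beta/2},\qquad h_2=(1+\eta^2)^{-\beta/2},\\
w_j=h_j+\delta+2\delta h_0,\qquad\Lambda_j=\delta h_0/w_j\qquad(j=1,2).
\end{gather*}
The force on $p_j$, apart from its pawl, is
\begin{equation}\label{eq:force}
f_j=\epsilon_jk^{-\beta}\big(2\delta h_0\re\dot g^+-w_j\dot p_j\big),
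\end{equation}
with relative errors $O(|z_j|/k)+o(1)$ in the coefficients. If $\dot k'$ is constant, it vanishes at $\dot p_j=\Lambda_j\dot k'$. Let $K(\eta)$ be the path of a core which moves with velocity $\Lambda_2\dot k'$, and let $\epsilon I$ be the integral of $f_1$ along this path:
\[
\frac{d\log K}{d\eta}=\frac{\Lambda_2}{1-\eta\Lambda_2},\quad K(0)=1,\qquad I(\eta)=\int_0^\eta(h_2-h_1)K^{-\beta}\,dK.
\]
For $\beta$ close to $1$, $\delta$ small and $c$ close to $3\delta/2$, the following facts hold.
\begin{enumerate}[(F1)]
\item The function $h_2-h_1$ is strictly increasing on $[0,0.1]$, positive on $[0,1)$ and negative on $(1,\infty)$. Moreover $I(5)<0$.
\item We have $\Lambda_j\leq3\delta$ everywhere, $\Lambda_1\leq1.49\,\delta$ on $[5,\infty)$, $\Lambda_2\geq1.6\,\delta$ on $[5,6]$, and $\Lambda_2\leq1.49\,\delta$ on $[20,\infty)$.
\item The function $T(\eta,c)=w_2-\delta ch_0$ is strictly decreasing in $c$ and in $\eta\in[1.2\,\delta,1/25]$. It exceeds $1$ for $\eta\leq2\delta$, while $w_2<1$ for $\eta\geq1/30$.
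\end{enumerate}
Indeed, for $\beta=1$,
\[
\Big(\frac{h_1}{h_2}\Big)^2=\frac{4+4\eta^2}{5+2\eta+\eta^2},\qquad\Big(\frac{h_0}{h_2}\Big)^2=\frac{2+2\eta^2}{2-2\eta+\eta^2},
\]
which gives the signs in (F1) and the bounds in (F2). As $\delta\to0$, $I(5)/\delta$ tends to $\int_0^5h_0(1-h_1/h_2)\,d\eta$. The integrand is at most $0.2$ on $[0,1]$, non-positive on $[1,2]$ and at most $-0.08$ on $[2,5]$. The remaining assertions follow by differentiation; in particular $\partial_\eta T\leq\beta(1.03\,\delta-0.99\,\eta)$ on $[0,1/25]$.

\step{The parameters.}
We fix $\delta$ small and rational. The pawl of $p_1$ has any strength larger than $1$. The pawl of $p_2$ has a strength $\gamma_2$ such that the solution $\eta_0(c)$ of $T(\eta_0,c)=\gamma_2$ satisfies
\begin{equation}\label{eq:eta0}
\delta^4<\eta_0(c)-c<2\delta^4
\end{equation}
for $c$ near $3\delta/2$. By (F3), $\gamma_2>1$ and $\eta_0$ is strictly decreasing. The pawl of $m_1$ has strength $\epsilon(h_2-h_1)(\eta_b)$, for a fixed $\eta_b\in(0.05,0.1)$. These choices are compatible with rational weights for all rational $\epsilon$.

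Define $n_1,z_*,y_*,n_2$, as functions of $c$, by
\begin{gather*}
n_1=I(\eta_b)-I(\eta_0),\qquad\Psi_0(z_*)=I(1)-I(\eta_0),\\
\Psi_0(y_*)+\Psi_0(y_*-z_*)=n_1,\qquad n_2=\Psi_0(y_*).
\end{gather*}
By homogeneity, $n_2/n_1>1$ is a strictly increasing function of $\Psi_0(z_*)/n_1$, which increases strictly with $\eta_0$. So $n_2/n_1$ is strictly decreasing in $c$. We choose $c_*$ very close to $3\delta/2$ such that the number $\omega_2$ defined by
\begin{equation}\label{eq:omega}
1+\omega_2=2n_2(c_*)/n_1(c_*)
\end{equation}
is rational. For $c=c_*$, we define $l>0$ by $\Psi_0(l)=n_1/2$, and $\eta_1\in(1,5)$ by $I(\eta_1)-I(\eta_0)=3n_1/4$.

The remaining parameters are chosen in this order: a small tolerance $\delta_1$ for $c-c_*$; a small $\epsilon$; a large strength for the pawl of $m_2$; a small $\rho$; a large $S_0$. We write $a\approx b$ when $a-b$ can be made arbitrarily small by these choices of $\epsilon$, $\rho$ and $S_0$.

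\step{The stored velocity.}
For each unit, set
\[
N_0=\dot k-\Psi(y_1)-\Psi(y_2),\qquad N_j=\dot m_j+\Psi(y_j)+\omega_j\Psi(y_j-z_j)\quad(j=1,2).
\]
The quantity $N_0$ is constant. We start with $y_2=-y_1$, so that $y_1+y_2=o(S)$ at all times. By Lemma \ref{lem:pawl}(b), $N_j$ changes by $o(1)$ between contacts of $m_j$, and by $o(U)$ while $|y_j-z_j|\gtrsim S$. During contact, $N_j=\Psi(y_j)+o(S^\sigma)$.

Let $(\pi_0,\pi_1,\pi_2)$ be the probability vector proportional to $(1,\frac1{1+\omega_1},\frac1{1+\omega_2})$. The \emph{stored velocity} is $\nu=\sum_j\pi_jN_j$. A direct computation gives
\begin{equation}\label{eq:nu}
\pi_0\dot k+\pi_1\dot m_1+\pi_2\dot m_2-\nu=\sum_{j=1,2}\pi_j\omega_j\int_0^{z_j}\psi(y_j-s)\,ds.
\end{equation}
We call $L=y_1$ the \emph{arm length}. Throughout, we will have $k\asymp S$, $L\asymp\epsilon^{1/\sigma}S$ and $|z_j|\lesssim L$, with constants independent of $\epsilon$. Then $|\ddot k|\lesssim\Phi$, so the core is a base. By Lemma \ref{lem:pawl}(a), so are the gates.

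\begin{lem}\label{lem:unit}
\begin{enumerate}[\rm(i)]
\item If $z_1,z_2=o(S)$, the five velocities of the unit equal
\[
\nu+\psi(L)\sum_j(\pi_j\omega_j+o(1))z_j+o(U).
\]
\item Suppose that $2\re\dot g^+=\nu'+o(U)$ on a subinterval of a stage, where $\nu'\asymp U$ is constant up to $o(U)$. Then the five velocities exceed neither their initial maximum nor $4\delta\nu'$, whichever is larger, by more than $o(U)$.
\item Suppose in addition that
\begin{equation}\label{eq:open}
|z_1|+UL^\beta\leq C|z_2|,
\end{equation}
with $C$ independent of $\epsilon$. Then, after a time $o(S/U)$, each of the five velocities $v$ satisfies $v/\nu'\approx\Lambda_2(\eta)$.
\end{enumerate}
\end{lem}
\begin{proof}
In (i), the assumption also holds during a preceding time $S^\beta\log S$, or since time $0$. The proof of Lemma \ref{lem:pawl}(a) gives $|\dot z_j|\lesssim\Phi(|z_j|+R)^\beta=o(U)$. Therefore
\[
\ddot y_j=-\psi(L)\big((1+\omega_j)\dot y_j+\dot y_1+\dot y_2+o(U)\big).
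\]
The matrix on the right is positive definite, so $\dot y_j=o(U)$. We conclude by \eqref{eq:nu}.

For (ii), apply \eqref{eq:prob} to the five agents. Replace each jump to a motor by a jump to its base, at a cost $O(S^\sigma\Phi R^\beta)$. There are at most two such jumps between visits to the core, which is left at a rate $O(S^{-\beta})$. Their expected number is thus $O(S^\sigma/U)$, and the total cost is $o(U)$ by \eqref{eq:small}. Stop the process when it leaves the unit. By \eqref{eq:force}, an exit through $p_j$ yields on average a velocity $v$ with $v/\nu'\approx\Lambda_j\leq3\delta$. This proves (ii).

For (iii), a cycle from the core back to the core takes a time $O(L^\beta)$, during which $z_2$ changes by a factor $1+o(1)$. The cycle visits $p_2$ with probability bounded below. So it exits through $p_2$ with probability $\asymp(|z_2|/S)^\beta$, and through $p_1$ with probability $O(\epsilon((|z_1|+R)/S)^\beta)$. These constants do not depend on $\epsilon$. By \eqref{eq:open}, the exit is through $p_2$ with probability $1-O(\epsilon)-o(1)$. It occurs within a time $O(S^{1-\sigma^2}U^{-\beta})=o(S/U)$, during which $\eta$ changes by $o(1)$.
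\end{proof}

Let $Y_j=\dot p_j+\Psi(z_j)$. A unit is \emph{locked} if its arms and gates are held and $Y_1,Y_2\leq\Psi(2H)$. Then $|z_j|\leq2H$, and by Lemma \ref{lem:unit}(i) it moves with velocity $\nu+o(U)$. By Lemma \ref{lem:pawl}(b), it remains locked as long as both gates are held and $-f_1,-f_2\gtrsim\Phi$. By \eqref{eq:force} and Lemma \ref{lem:pawl}(a), the load on $p_j$ during contact is at least $-\epsilon_jw_j-o(1)$. Thus $p_1$ is always held. By (F3), once $p_2$ is held, it remains so while $\eta\geq1/30$.

\subsection{One stage}\label{sec:stage}

We say that a stage \emph{starts well with ratio $c$} if $|c-c_*|\leq2\delta_1$ and the following conditions hold.
\begin{itemize}
\item Both units are locked, and the auxiliary agents have their mean velocities up to $o(U)$.
\item $k=S$, $k'=S/25$, $\nu=(1+o(1))U$ and $\nu'=(c+o(1))U$.
\item For each unit, $L/(l\epsilon^{1/\sigma})$ is within a factor $2$ of a position occupied by its core during the last two stages, including the present time.
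\end{itemize}

\begin{prop}\label{prop:stage}
Suppose that a stage starts well with ratio $c$. The following holds as long as all motors satisfy $|\zeta^u|\leq(1+\iota)\rho$.
\begin{enumerate}[\rm(i)]
\item The ratio $\eta$ reaches $\eta_1$ with positive derivative. We call this time an \emph{inspection}, and we let $c^+$ be the value of $\nu/\nu'$ at this time. If $|c-c_*|\geq\delta_1/2$, then $|c^+-c_*|>2\delta_1$, and $c^+-c_*$ has the sign of $c-c_*$.
\item If $|c^+-c_*|\leq2\delta_1$, then $\eta$ increases to $25$. At that time the next stage starts well with ratio $c^+$, with the units exchanged, and with scales
\[
\delta^{-4}/3\leq S^+/S\leq2\delta^{-4},\qquad\delta\leq U^+/U\leq2\delta.
\]
\end{enumerate}
\end{prop}
\begin{proof}
We argue by continuity in time. We assume the standing bounds on distances and on the duration, and that the primed unit stays locked. The motion described below recovers these bounds, and the last assumption is checked in Step 6. All speeds are $O(U)$ at the start, hence afterwards by the maximum principle.

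\step{Step 1: release.}
While the unit is locked, $\eta$ decreases, $-f_j\gtrsim\Phi$, and the load on $p_2$ is $-T(\eta,c)+o(1)$. By (F3) and Lemma \ref{lem:pawl}(c),(d), $z_2$ reaches $-4H$ at a time when $\eta\approx\eta_0$. At this time,
\begin{equation}\label{eq:growth}
\frac kS\approx\frac{1/25-c}{\eta_0-c}.
\end{equation}
We define $\kappa$ by $k=\kappa K(\eta)$ at this time, and we put $\mathcal N=\epsilon\kappa^\sigma$. Let $L_0$ be the present arm length. By \eqref{eq:eta0} and \eqref{eq:growth}, $L_0\leq l\epsilon^{1/\sigma}\kappa/10$. As $\delta_1$ is small, the present values of $N_1$ and $N_2$ satisfy
\begin{equation}\label{eq:old}
N_1^{\rm old}<n_1\mathcal N,\qquad -N_2^{\rm old}<n_2\mathcal N,
\end{equation}
with margins of order $\mathcal N$.

As long as $\dot k\geq U/4$, both forces remain negative and of order $\Phi$. So $z_1\leq2H$, and $Y_2$ decreases at a rate $\gtrsim\Phi$. By Lemma \ref{lem:unit}(i), the five velocities fall to $U/3+o(U)$ in a time $O((UL^\beta)^\sigma/\Phi)=o(S/U)$. By Lemma \ref{lem:unit}(ii), they then stay below $U/2$.

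\step{Step 2: the gates.}
Until $z_1$ or $-z_2$ reaches $L_0/2$, the stored velocity is $U+o(U)$. So the left-hand side of \eqref{eq:nu} is at most $-U/3$. Since $z_1>-H$, this gives $z_2<0$ and \eqref{eq:open}. We check in Step 4 that \eqref{eq:open} persists until the inspection.

After a time $o(S/U)$, Lemma \ref{lem:unit}(iii) applies. Hence $\eta$ increases and $k/\kappa\approx K(\eta)$. By \eqref{eq:force}, the load $\phi$ on $p_1$ satisfies $\phi/\epsilon\approx h_2-h_1$. It is positive at first, so $p_1$ leaves contact by Lemma \ref{lem:pawl}(d). Then Lemma \ref{lem:pawl}(b) gives
\begin{equation}\label{eq:z1}
\Psi(z_1)/\mathcal N\approx I(\eta)-I(\eta_0).
\end{equation}
The right-hand side increases until $\eta=1$ and decreases afterwards.

\step{Step 3: the arms.}
The force on $m_j$, apart from its pawl, is $-\frac d{dt}\Psi(y_j)$. During a contact of $m_1$, we have $\Psi(y_1)=Y_1+O(U)$. So this force is $-f_1$ up to a negligible term, and the load $\phi$ on $m_1$ satisfies $\phi/\epsilon\approx h_1-h_2$.

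By (F1), $m_1$ is held until $\eta\approx\eta_b$. During this time, $N_1/\mathcal N\approx\max(N_1^{\rm old},\Psi(z_1))/\mathcal N$. Indeed, the lower bound follows from $y_1>z_1-H$, and $N_1$ only changes during contact. By \eqref{eq:old}, the gate is pushing the arm when $\eta\approx\eta_b$. The load then exceeds the strength, and the gate overtakes the arm by Lemma \ref{lem:pawl}(d). This leaves
\[
N_1/\mathcal N\approx n_1.
\]
The next contact occurs on the way back, when $\Psi(z_1)/\mathcal N\approx n_1$ again. The load is then positive. So $m_1$ passes in front of the gate in a time $o(S/U)$ and is held again. The relation $N_1/\mathcal N\approx n_1$ persists.

The equation $\Psi(y_1)+\Psi(y_1-z_1)=N_1+O(U)$ determines $y_1$. Up to small errors, $\Psi(y_1)/\mathcal N$ increases to $n_2$ at $\eta=1$ and then decreases. During a contact of $m_2$, we have $\dot p_2\gtrsim U$, so its load is bounded. Its pawl being strong, $m_2$ is always held. As for $m_1$, it follows from \eqref{eq:old} that
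\[
-N_2/\mathcal N\approx n_2
\]
at $\eta=1$. Just after this time, $m_1$ is far from $p_1$. So $\Psi(y_1)$ is, up to $O(U)$, a function of $Y_1$ with derivative $\asymp1$. Since $N_0$ is constant, the force on $m_2$ is $\frac d{dt}\Psi(y_1)$ up to a negligible term, and its load is negative. By Lemma \ref{lem:pawl}(d), $m_2$ leaves contact backwards at $\eta\approx1$. It has no further contact, since $\Psi(y_1)$ stays below $-N_2$.

\step{Step 4: the inspection.}
We have
\[
\Psi(y_1)+\omega_2\Psi(y_1+z_2)=-N_2+o(S^\sigma).
\]
So $-z_2\gtrsim y_1$ whenever $-N_2/\Psi(y_1)$ is smaller than $1+\omega_2$ by a fixed margin. On the way out, this ratio is $\approx\max(1,(1+\omega_2)(L_0/y_1)^\sigma)$, and $y_1/L_0$ exceeds $1$ by a fixed margin once $z_1$ or $-z_2$ has reached $L_0/2$. On the way back, until $\eta=\eta_1$, the ratio is at most about $4n_2/(3n_1)$, which is close to $\frac23(1+\omega_2)$. This proves \eqref{eq:open} up to the inspection.

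At the inspection,
\[
\frac\nu{\pi_0\mathcal N}\approx\frac{n_1}2-\frac{n_2}{1+\omega_2}.
\]
By \eqref{eq:omega}, the right-hand side has the sign of $c-c_*$, and it is bounded away from zero if $|c-c_*|\geq\delta_1/2$. Since $\mathcal N/\nu'\to\infty$, this proves (i).

\step{Step 5: locking.}
Assume now that $|c^+-c_*|\leq2\delta_1$. The arms stay far from the gates, so $\nu=c^+\nu'+o(U)$ from now on. By Lemma \ref{lem:unit}(ii), $\dot k\leq5\delta\nu'$, so $\eta$ increases to $25$.

Fix any $\varsigma>0$. The left-hand side of \eqref{eq:nu} is $O(U)$, and $z_1>-H$. So if $z_1$ or $|z_2|$ exceeds $\varsigma S$, then $-z_2\asymp z_1$. After a time $o(S/U)$, Lemma \ref{lem:unit}(iii) then applies, and $\Psi(z_1)$ decreases as in \eqref{eq:z1}. Since $I(5)<0\leq I(\eta_0)$, we conclude that $z_1,z_2=o(S)$ for $\eta\geq5$.

For $\eta\in[5,6]$, consider
\[
\mathcal Y=\frac9{10\epsilon}\big(Y_1-\Psi(H)\big)_++\big(-Y_2-\Psi(H)\big)_+=o(S^\sigma).
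\]
We use Lemma \ref{lem:unit}(i) and (F2). If only the first term is positive, then $\dot k\geq\nu-o(U)$ and $-f_1\gtrsim\Phi$. If only the second is positive, then $\dot k\leq\nu+o(U)$ and $f_2\gtrsim\Phi$. If both are positive, we use
\[
f_2-\frac9{10\epsilon}f_1=k^{-\beta}\Big(\frac{\delta h_0\nu'}{10}+\Big(\frac9{10}w_1-w_2\Big)\dot k\Big)+o(\Phi)\gtrsim\Phi.
\]
By Lemma \ref{lem:pawl}(b), $\mathcal Y$ vanishes after a time $o(S/U)$ and remains zero up to $\eta=6$. The load on $p_2$ during contact is then positive. By Lemma \ref{lem:pawl}(d), $z_2$ reaches $H$, and $p_2$ is held from then on.

Both gates being held, we have $\dot k\geq\nu-o(U)$. For $\eta\geq20$, (F2) gives $-f_1,-f_2\gtrsim\Phi$. So the unit is locked before $\eta=21$.

\step{Step 6: the other unit and the new scales.}
For the primed unit, the position ratio is $1/\eta\geq1/25$, so its gates remain held. Until Lemma \ref{lem:unit}(iii) first applies, we have $1/\eta\geq20$ and $\dot k\leq U+o(U)$. Afterwards $\dot k\leq5\delta\nu'$. In both cases, (F2) shows that the forces on its gates are negative and of order $\Phi$. So it stays locked.

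At $\eta=25$, we have $k=\kappa(1+O(\delta))$. We set $S^+=k'$ and $U^+=\nu'$, and the bounds in (ii) follow from \eqref{eq:eta0} and \eqref{eq:growth}. The new arm length satisfies $2\Psi(L)/\mathcal N\approx n_1$. So $L/(l\epsilon^{1/\sigma})$ is within a factor $2$ of the position of the core at release.
\end{proof}

\subsection{Choice of the initial data}\label{sec:shoot}

It remains to find a solution which passes all inspections while all motors stay close to the periodic orbit. We use a shooting argument in the spirit of Wa\.zewski \cite{Waz}. Discontinuous directions are glued by a partition of unity, as in \cite{HLTY}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $U_0=S_0^{-1/4}$, $k=S_0$ and $k'=S_0/25$. In each unit, let $z_1=z_2=H$, and let $y_1=-y_2$ be $l\epsilon^{1/\sigma}$ times the position of the core. Give the two units and their motors the velocities $U_0$ and $c_0U_0$. The free parameters are $c_0$ and the unstable coordinates of the eight motors of a sector. They range over the product of balls
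\[
\mathcal P=\{|c_0-c_*|\leq\delta_1\}\times\prod_{\text{motors}}\{|\zeta^u|\leq\rho\}.
\]
The first stage starts well with ratio $c_0$. We count time $0$ as an inspection, and we write $c_0,c_1,\dots$ for the values at the successive inspections. As $\delta$ is small, Proposition \ref{prop:stage}(ii) preserves the bounds $S^{-1/3}\leq U\leq S^{-1/5}$.

A \emph{breakdown} is the first time at which some $|\zeta^u|$ equals $(1+\iota)\rho$, or an inspection gives $|c_n-c_*|>2\delta_1$. All the preceding results apply until then. Suppose that every $\mathbf p\in\mathcal P$ leads to a breakdown.

An \emph{alarm} occurs when some $|\zeta^u|\geq\rho$, or when an inspection gives $|c_n-c_*|\geq\delta_1$. Its \emph{signal} is the vector whose component in the corresponding factor of $\mathcal P$ is $\zeta^u$ or $c_n-c_*$, and whose other components vanish. Let $\mathbf s(\mathbf p)$ be the signal of a first alarm. If $\mathbf p\in\partial\mathcal P$, this alarm occurs at time $0$, and $\mathbf s(\mathbf p)$ is an outward normal of one factor.

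We also define a vector $\mathbf e(\mathbf p)$, using the solution up to its breakdown. Its component for a motor is the first value of $\zeta^u$ with $|\zeta^u|\geq(1-\iota)\rho$. Its first component is the first value of $c_n-c_*$ with $|c_n-c_*|\geq\delta_1/2$. A component is zero if there is no such value.

By Lemma \ref{lem:motor}(iv) and Proposition \ref{prop:stage}(i), all later values up to the breakdown have a positive scalar product with these components. The solution, the inspection times and the $c_n$ depend continuously on $\mathbf p$ on bounded time intervals. Moreover, a parameter close to $\mathbf p$ has an alarm no later than about the breakdown time of $\mathbf p$. Therefore
\[
\mathbf e(\mathbf p)\cdot\mathbf s(\tilde{\mathbf p})>0\qquad\text{for all }\tilde{\mathbf p}\text{ in a neighbourhood of }\mathbf p.
\]
A partition of unity gives a continuous field $\tilde{\mathbf e}$ with $\tilde{\mathbf e}\cdot\mathbf s>0$ on $\mathcal P$. By Brouwer's theorem, the map $\mathbf p\mapsto\operatorname{proj}_{\mathcal P}(\mathbf p-\tilde{\mathbf e}(\mathbf p))$ has a fixed point. At this point, each component of $-\tilde{\mathbf e}$ is zero or an outward normal of its factor. Hence $\tilde{\mathbf e}\cdot\mathbf s\leq0$, a contradiction.

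So some solution has no breakdown, and it runs through infinitely many stages. During the stage of scale $S$, we have $X(t)\geq S$ and $t\lesssim S/U\leq S^{4/3}$. Thus $X(t)\gtrsim t^{3/4}$. All weights are rational, and Lemma \ref{lem:clone} completes the proof.
\end{proof}

\end{document}
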